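\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\IS}{\mathcal{IS}}
\newcommand{\sfR}{\mathsf{R}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\sfg}{\mathsf{g}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\VN}{V\~u Ng\d{o}c}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Taylor}{Taylor}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Focus-focus fibers with multiple pinched points]{A short proof of the
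symplectic classification of focus-focus fibers with multiple pinched points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Pelayo and Tang, conjectured by \VN,
which classifies integrable systems near a fiber with $k\geq 1$ focus-focus
points by $k$ formal power series. We show that every such system is a cycle of
$k$ standard blocks glued along their boundaries. This one normal form produces
the invariants and serves for both uniqueness and existence. Eliasson's local
theorem is the only result on singularities of integrable systems that we quote.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the classification of integrable
systems $F\colon M\to\R^2$ on symplectic $4$-manifolds near a fiber $\cF$ all
of whose singular points have \emph{focus-focus type}. This means that at each
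of them, in suitable symplectic coordinates on $M$ and smooth coordinates on
$\R^2$, the map $F$ agrees to second order with
\[
  q(x_1,\xi_1,x_2,\xi_2)=(x_1\xi_2-x_2\xi_1,\ x_1\xi_1+x_2\xi_2).
\]
By Eliasson's theorem \cite{El,Ch,VW} one can even arrange that $F=q$ near the
point, so there are no local invariants. We take $F$ to be proper onto its image
with connected fibers, and we write $k$ for the number of singular points on
$\cF$. Matveev \cite{Ma} and Zung \cite{Zu} showed that $\cF$ is a torus with
$k$ pinches and that $k$ determines the topology of the fibration near it.

For $k=1$, \VN{} \cite{VN} found that the symplectic invariant is one formal
power series. In \cite[Section~7]{VN} he sketched an extension to every $k$,
which was proved by Pelayo and Tang \cite{PT}. Their theorem
(Theorem~\ref{thm:main} below) says that, once two signs and a singular point
have been chosen, the germ of the system along $\cF$ is classified by $k$ formal
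power series. One is the Taylor series of a regularized action, and the others
compare the Eliasson charts at different singular points. Forgetting the choices
amounts to dividing by an action of $\Z_2\times D_k$, where $D_k$ is the
dihedral group of order $2k$.

We prove this theorem in the same generality and with the same invariants.
There are two simplifications.

The first is semiglobal. In \cite{PT} the neighborhood of $\cF$ is analyzed
three times. The invariants are constructed from Zung's results and the sheaf of
periods. Uniqueness is proved by extending local isomorphisms and correcting
them successively around $\cF$. Existence is proved by taking a quotient by an
infinite groupoid, with estimates on a height function to obtain the Hausdorff
property and properness. We replace all three by one statement
(Proposition~\ref{prop:normal}): the system is a cycle of $k$ explicit blocks,
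glued along their boundaries. The blocks are proper over the base, so the gluing
needs no such estimates. The topology of $\cF$, the circle action and the
periods come out of the proof instead of being quoted.

The second is local. One has to know which diffeomorphisms of the base lift to
automorphisms of $q$. In \cite{VN,PT} this involves a study of the regularity
of flows whose times diverge logarithmically. Here the necessary condition comes
from pulling back one Liouville vector field, and the lift is the flow of one
explicit Hamiltonian (Lemma~\ref{lem:lift}).

\begin{remark}
Several ingredients are due to others. Gluing the two ends of one block is the
existence proof of \VN{} for $k=1$ \cite[Section~6]{VN}; Evans
\cite[Section~6.5]{Ev} presents it in the flow coordinates that we use. Zung
\cite{Zu} glued $k$ copies of the local model to obtain one example for each
$k$. The extension of charts along the flow, the sections $P_j,Q_j$ and most of
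our notation are taken from \cite{PT}, where Lemma~\ref{lem:K} and a version of
Lemma~\ref{lem:flat} also appear. The statement of Lemma~\ref{lem:lift} and the
path argument in Section~\ref{sec:unique} come from
\cite[Lemmas~4.1 and~5.1]{VN}. There too the lift is a Hamiltonian flow, but the
existence of its Hamiltonian is quoted from \cite{El}. The necessity half of
Lemma~\ref{lem:lift} is a form of the classical uniqueness of the Birkhoff
normal form. All these ingredients are proved below.
\end{remark}

Coarser equivalence relations have also been studied. Bolsinov and Izosimov
\cite{BI} classify these singularities up to diffeomorphism by the gluing maps
between local charts, and Tang \cite{Ta} shows that for $k>1$ the affine
structure of the base does not determine the system.

\section{Preliminaries}

In this section we fix conventions, determine which maps of the base lift to
the local model, and prove the semiglobal normal form. A smooth germ is
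\emph{flat} if its Taylor series vanishes. The one fact that we need about flat
functions is proved in the appendix.

\subsection{Integrable systems}

An \emph{integrable system} $(M,\omega,F)$ is a symplectic $4$-manifold with a
map $F=(f_1,f_2)\colon M\to\R^2$ whose components Poisson commute and are
independent almost everywhere. We write $c=(c_1,c_2)=c_1+ic_2$ for points of
$\R^2=\C$ and put $\partial_i=\partial/\partial c_i$. Hamiltonian vector fields
are defined by $\omega(\cX_f,\cdot)=-df$. An \emph{isomorphism} $(\varphi,G)$
consists of a symplectomorphism $\varphi$ and a diffeomorphism $G$ of the bases
with $F'\circ\varphi=G\circ F$; we say that $\varphi$ \emph{lifts} $G$.

When the flows are complete, a covector
$\beta=t_1\,dc_1+t_2\,dc_2\in T_c^*\R^2$ acts on $F^{-1}(c)$ by the time-one map
$\Psi_\beta$ of $t_1\cX_{f_1}+t_2\cX_{f_2}$. This action of $T_c^*\R^2$ is
independent of the coordinates on the base, and it commutes with local
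symplectomorphisms lifting the identity. The orbit of a regular point is open in
its fiber. A $1$-form acts fiber by fiber; in particular $\Psi_{dh}$ is the
time-one map of $\cX_{h\circ F}$, hence symplectic. A \emph{period} is a
$1$-form $\alpha$ on an open subset of the base with $\Psi_{2\pi\alpha}=\id$.

\begin{definition}
For $k\geq1$, let $\IS_k$ be the class of integrable systems for which $F$ is
proper onto its image with connected fibers, $\cF=F^{-1}(0)$ contains $k$
focus-focus points, and there are no other singular points near $\cF$.
\end{definition}

We study germs along $\cF$. Thus $U$ always denotes a small disc about
$0\in\R^2$, which we shrink as needed, and $M$ is replaced by $F^{-1}(U)$. By
properness, every neighborhood of $\cF$ contains such a set.

\subsection{The local normal form}

Put $z=x_1+ix_2$ and $\zeta=\xi_2+i\xi_1$. The local model is $\C^2$ with
$\omega_0=\sum dx_i\wedge d\xi_i=\im(dz\wedge d\zeta)$ and
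$q=q_1+iq_2=z\zeta$. Its action is
\begin{equation}\label{eq:flow}
  \Psi_{t_1dc_1+t_2dc_2}(z,\zeta)=(e^{-w}z,\ e^{w}\zeta),\qquad w=t_2+it_1 .
\end{equation}

\begin{theorem}[Eliasson \cite{El}; see \cite{Ch,VW}]
At a focus-focus point $m\in\cF$ there are a symplectomorphism germ
$\psi\colon(M,m)\to(\C^2,0)$ and a diffeomorphism germ $E$ of $(\R^2,0)$ such
that $q\circ\psi=E\circ F$.
\end{theorem}

We call $(\psi,E)$ a \emph{chart} at $m$, with \emph{base map} $E$. A chart can
be \emph{reflected}, that is, composed with one or both of the automorphisms
\[
  (z,\zeta)\mapsto(\bar z,-\bar\zeta)\ \text{ lifting }G_X(c)=-\bar c,
  \qquad
  (z,\zeta)\mapsto(\bar\zeta,\bar z)\ \text{ lifting }G_Y(c)=\bar c .
\]
Let $\cG$ be the group of germs $G(c)=(c_1,g(c))$ with $g(0)=0$ and
$\partial_2g>0$.

\begin{lemma}\label{lem:lift}
A germ $G\in\cG$ lifts to a symplectomorphism germ of $(\C^2,0)$ if and only if
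$G-\id$ is flat.
\end{lemma}

\begin{proof}
Suppose that $\varphi$ lifts $G$. The generator $V$ of the flow $(e^tz,\zeta)$
satisfies $\mathcal{L}_V\omega_0=\omega_0$ and projects under $q$ to the Euler
field $\nu=c_1\partial_1+c_2\partial_2$. Hence $\varphi^*V-V$ preserves
$\omega_0$, so it equals some $\cX_h$ near $0$, and it projects to
$v=G^*\nu-\nu$. Therefore
\[
  v_i\circ q=\cX_h\,q_i=-\cX_{q_i}h,\qquad i=1,2 .
\]
By \eqref{eq:flow}, $\cX_{q_i}$ multiplies each monomial in
$z,\bar z,\zeta,\bar\zeta$ by a constant, and the constant is zero for the
monomials in $q,\bar q$. The Taylor series on the right thus contains no
monomial in $q,\bar q$, while the one on the left contains no others. So $v$ is
flat, and so is $dG(v)=G-dG(\nu)$. By Euler's identity the Taylor series of $G$
is linear, say $(c_1,ac_1+bc_2)$ with $b>0$. Now $d_0\varphi$ conjugates the
linear field $\cX_{aq_1+bq_2}$, with eigenvalues $\pm b\pm ia$, to $\cX_{q_2}$,
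with eigenvalues $\pm1$. Hence $a=0$ and $b=1$.

Conversely, suppose that $G-\id$ is flat. The isotopy $G_t=(1-t)\id+tG$ is
generated by a field $u_t\partial_2$ with $u_t$ flat. By Lemma~\ref{lem:flat}
the Hamiltonian
\[
  h_t=u_t(z\zeta)\ln|z|
\]
is smooth, and flat along $z=0$. Its flow $\varphi_t$ fixes $0$, so it is
defined near $0$ for $0\le t\le1$. By \eqref{eq:flow} we have
$\cX_{q_1}h_t=0$ and $\cX_{q_2}h_t=-u_t\circ q$. Thus $\cX_{h_t}$ projects to
$u_t\partial_2$, and $\varphi_t$ lifts $G_t$.
\end{proof}

\subsection{The semiglobal normal form}

On $\C\setminus\{0\}$ put
\[
  K(c)=\im(c-c\ln c),\qquad \kappa=dK=-\arg c\;dc_1-\ln|c|\;dc_2 .
\]
These are defined modulo $2\pi\Z\,c_1$ and $2\pi\Z\,dc_1$ respectively, and
identities involving them are meant in that sense. By \eqref{eq:flow},
$\Psi_\kappa(1,c)=(c,1)$.

Let $E=(E_j)_{j\in\Z_k}$ with $E_j=(c_1,g_j)\in\cG$, and let $S$ be a smooth
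function germ with $S(0)=0$. We construct a system $M(E,S)$ whose action
integral is
\begin{equation}\label{eq:A}
  A=S+\sum_{j\in\Z_k}K\circ E_j .
\end{equation}
Put $S_{k-1}=S$, and $S_j=0$ for the other $j$. Let $W_j=q^{-1}(E_j(U))$, with
the momentum map $E_j^{-1}\circ q$ and its two Lagrangian sections
\[
  P_j=(1,E_j),\qquad Q_j=(E_j,1).
\]
Give $T^*U$ the canonical form $dc_1\wedge dt_1+dc_2\wedge dt_2$. Then
\begin{equation}\label{eq:liouville}
  \beta\mapsto\Psi_\beta P_j\ \text{ and }\ \beta\mapsto\Psi_\beta Q_j
  \quad\text{are local symplectomorphisms }T^*U\to W_j ,
\end{equation}
the sections being evaluated at the base point of $\beta$. Indeed, if $E_j$ is
used as the coordinate $c$, these maps are $(e^{-w},e^wc)$ and $(e^{-w}c,e^w)$,
and both pull $dz\wedge d\zeta$ back to $dc\wedge dw$. This argument applies to
any diffeomorphism $E_j$, in $\cG$ or not. For $E_j\in\cG$ it shows that
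\[
  \iota_j^-(\beta)=\Psi_\beta P_j,\qquad \iota_j^+(\beta)=\Psi_{\beta+dS_j}Q_j
\]
are symplectomorphisms from $Z=T^*U/2\pi\Z\,dc_1$ onto the subsets $\{z\neq0\}$
and $\{\zeta\neq0\}$ of $W_j$. Over $c\neq0$ they are related by
\begin{equation}\label{eq:transit}
  \iota_j^+(\beta)=\iota_j^-(\beta+dS_j+E_j^*\kappa).
\end{equation}
The $dc_2$-coefficient of $dS_j+E_j^*\kappa$ is
$T_j=\partial_2S_j-(\partial_2g_j)\ln|E_j|$. It tends to $+\infty$ at $0$, so we
may assume that $T_j>2$. Define the \emph{block}
\[
  B_j=W_j\setminus\bigl(\iota_j^-\{t_2<0\}\cup\iota_j^+\{t_2>0\}\bigr)
     =\bigl\{|z|\le1,\ |\zeta|\le\exp(\partial_2S_j/\partial_2g_j)\bigr\}
     \subset W_j ,
\]
where the last bound is evaluated at the base point. The block is proper over
$U$. Its fiber over $c\ne0$ is the annulus $\iota_j^-\{0\le t_2\le T_j\}$, and
its fiber over $0$ is a pair of discs meeting at the origin. It is a manifold
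with two boundary components, which have the disjoint collars
$\iota_j^-\{0\le t_2<1\}$ and $\iota_j^+\{-1<t_2\le0\}$.

\begin{definition}
The space $M(E,S)$ is obtained from $\coprod_{j\in\Z_k}B_j$ by identifying
$\iota_j^+(\beta)$ with $\iota_{j+1}^-(\beta)$ whenever $t_2=0$. A neighborhood
of the $j$-th seam is parametrized by $\{|t_2|<1\}\subset Z$, using $\iota_j^+$
for $t_2\le0$ and $\iota_{j+1}^-$ for $t_2\geq0$.
\end{definition}

This is the usual gluing of manifolds along collared boundaries; the result is
Hausdorff because the quotient map is closed with finite fibers. The transition
maps $\iota_j^\pm$ are symplectic and lift the identity. So $M(E,S)$ is an
integrable system, proper over $U$. Its singular points are the origins
$m_j\in B_j$, and $(\id,E_j)$ is a chart at $m_j$. Adding $2\pi c_1$ to $S$ does
not change $M(E,S)$.

\begin{lemma}\label{lem:model}
The system $M(E,S)$ belongs to $\IS_k$ and has the following properties.
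\begin{enumerate}
\item If $\eta\in T_0^*U$ has positive $dc_2$-coefficient, each nonconstant
trajectory of $\Psi_{t\eta}$ runs from some $m_j$ to $m_{j+1}$.
\item On $U\setminus\{0\}$ the periods have the local basis $dc_1$, $dA/2\pi$.
The periods defined on all of $U$ are the integer multiples of $dc_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $Z_c$ for the fiber of $Z$ over $c$. The singular fiber consists of the
points $m_j$ and of $k$ cylinders $C_j$. The cylinder $C_j$ is parametrized by
$Z_0$, using $\iota_j^+$ for $t_2\le0$ and $\iota_{j+1}^-$ for $t_2\geq0$, and
$T_0^*U$ acts on it by translations. Its ends $t_2\to-\infty$ and
$t_2\to+\infty$ converge to $m_j$ and $m_{j+1}$. This proves (1) and shows that
the singular fiber is connected.

Let $c\neq0$. By \eqref{eq:transit}, the map $\beta\mapsto\Psi_\beta P_0(c)$
sweeps out the $k$ annuli in turn as $t_2$ runs from $0$ to
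$\sum T_j=\partial_2A$, and it returns to $P_0(c)$ at $\beta=dA$. So it maps
$\{0\le t_2<\partial_2A\}\subset Z_c$ bijectively onto the fiber. The fiber is
therefore one orbit, whose stabilizer is generated by $2\pi\,dc_1$ and $dA$.
Finally, $dc_1$ is a period on $U$, and no period on $U$ can involve $dA$,
because $\partial_2A\to+\infty$ at $0$.
\end{proof}

\begin{proposition}\label{prop:normal}
Let $(M,\omega,F)\in\IS_k$ and choose a chart at each singular point. Suppose
that the base map at one of them, $m_0$, lies in $\cG$. After reflecting some of
the other charts, all base maps lie in $\cG$. Moreover, there are a numbering
$(m_j)_{j\in\Z_k}$ of the singular points, with base maps $E=(E_j)$, a germ $S$,
and a symplectomorphism $M(E,S)\to M$ which lifts the identity and respects the
numbering.
\end{proposition}

\begin{proof}
\emph{Extending the charts.}
Let $(\psi_m,E_m)$ be the chart at $m$, and write $E_m=(J_m,H_m)$. We may assume
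that $\psi_m^{-1}$ is defined on $\Delta=\{|z|,|\zeta|<\varepsilon\}$ and that
$|E_m|<\varepsilon^2$ on $U$. For $(z,\zeta)\in W_m=q^{-1}(E_m(U))$, the times
$t$ with $(e^{-t}z,e^t\zeta)\in\Delta$ form a nonempty interval. Since
$\psi_m^{-1}$ carries $\cX_{q_2}$ to $\cX_{H_m\circ F}$, the point
\[
  \lambda_m(z,\zeta)=\Psi_{-t\,dH_m}\bigl(\psi_m^{-1}(e^{-t}z,e^t\zeta)\bigr)
\]
does not depend on $t$ in this interval. This defines a local symplectomorphism
$\lambda_m\colon W_m\to M$ over $U$. It is injective on each axis, because one
$t$ serves for any two points of an axis. So it maps the punctured $z$-axis and
$\zeta$-axis homeomorphically onto orbits $O_m^-$ and $O_m^+$ in $\cF$, both
with stabilizer $2\pi\Z\,dJ_m(0)$.

\smallskip
\emph{The singular fiber.}
Choose $\eta\in T_0^*U$ with positive $dc_2$-coefficient and not proportional to
any $dJ_m(0)$. Reflecting by $G_Y$ where necessary, we have
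$\eta=a_m\,dJ_m(0)+b_m\,dH_m(0)$ with $b_m>0$. By \eqref{eq:flow}, $O_m^-$ is
then the set of regular points that tend to $m$ under $\Psi_{t\eta}$ as
$t\to+\infty$, and $O_m^+$ is the set of those that do so as $t\to-\infty$.

A forward trajectory in $O_m^+$ goes to infinity on the $\zeta$-axis, so it has
no limit point in $O_m^+$. It has none in any other regular orbit, since these
are open in $\cF$. As $\cF$ is compact, its limit set is nonempty and connected,
so it converges to a singular point $m'$. Hence $O_m^+=O_{m'}^-$. The orbits
$O_m^+$ are distinct, so $m\mapsto m'$ is a permutation. The union of the sets
$O_m^-\cup\{m\}\cup O_m^+$ over one of its cycles is open in $\cF$. These unions
and the remaining orbits partition the connected set $\cF$ into open subsets.
So there is one cycle and no remaining orbit.

Number the singular points so that $O_j^+=O_{j+1}^-$. Comparing stabilizers
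gives $dJ_{j+1}(0)=\pm dJ_j(0)$. Reflecting by $G_X$ where necessary, which
changes neither $b_j$ nor $O_j^\pm$, we obtain $dJ_j(0)=dc_1$ for all $j$. The
chart at $m_0$ has not been reflected.

\smallskip
\emph{Comparing consecutive charts.}
By \eqref{eq:liouville}, $\mu_j(\beta)=\Psi_\beta(\lambda_j\circ Q_j)$ is a local
symplectomorphism $T^*U\to M$ over $U$, and $\mu_j(T_0^*U)=O_j^+$. The
Lagrangian section $\lambda_{j+1}\circ P_{j+1}$ meets this orbit. A local inverse
of $\mu_j$ turns it into a Lagrangian section of $T^*U$ near $0$, that is, a
closed $1$-form. Thus
\begin{equation}\label{eq:match}
  \lambda_{j+1}\circ P_{j+1}=\Psi_{dR_j}\circ\lambda_j\circ Q_j
\end{equation}
for a smooth function $R_j$ with $R_j(0)=0$. The form $2\pi\,dJ_j$ fixes
$\lambda_j\circ Q_j$. The form $2\pi\,dJ_{j+1}$ fixes the left side of
\eqref{eq:match}, so it fixes $\lambda_j\circ Q_j$ too. Their difference vanishes
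at $0$, and $\mu_j$ is injective near $0\in T_0^*U$, so the difference vanishes
near $0$. Hence $J_j=J_0=c_1$ for all $j$. Since $b_j>0$, we get $E_j\in\cG$.

\smallskip
\emph{The isomorphism.}
Put $S=\sum R_j$. For $1\le j\le k-1$ replace $\lambda_j$ by
$\Psi_{-d(R_0+\dots+R_{j-1})}\circ\lambda_j$. Then \eqref{eq:match} holds with
$S_j$ in place of $R_j$, so
$\lambda_{j+1}\circ\iota_{j+1}^-=\lambda_j\circ\iota_j^+$ on $Z$. The maps
$\lambda_j|_{B_j}$ therefore define a local symplectomorphism
$\lambda\colon M(E,S)\to M$ over $U$. It sends the origin of $B_j$ to $m_j$ and
maps $C_j$ bijectively onto $O_j^+$, so it is a bijection between the singular
fibers. A local diffeomorphism which is injective on a compact set is injective
near that set, and its image is open. As both systems are proper over $U$, the
map $\lambda$ becomes bijective when $U$ is shrunk.
\end{proof}

\section{The classification theorem}

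We now define the invariants of \cite{PT}, state the theorem, and check that the
invariants do not depend on the charts.

\subsection{Directions and singularity atlases}

\begin{definition}
A \emph{direction} of a system in $\IS_k$ is a pair $(\alpha_1,\alpha_2)$ in
which $\alpha_1$ generates the periods defined on $U$, and $\alpha_2$ is a
$1$-form on $U\setminus\{0\}$, defined modulo $\Z\alpha_1$, which locally
completes $\alpha_1$ to a basis of the periods. A \emph{marked directed system}
is a system in $\IS_k$ with a direction and a singular point $m_0$.

A chart with base map $(J,H)$ is \emph{compatible} with the direction if
$dJ=\alpha_1$ and $dH$ has positive $\alpha_2$-coefficient in the basis
$(\alpha_1,\alpha_2)$. An \emph{atlas} of a marked directed system is a family
of compatible charts $(\psi_j,E_j)_{j\in\Z_k}$ at the singular points $m_j$,
numbered so that the Hamiltonian flow of $\pr_2\circ E_0\circ F$ on $\cF$ runs
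from $m_j$ to $m_{j+1}$.
\end{definition}

Any one base map $E_0$ can be made the identity by replacing $F$ with
$E_0\circ F$. Proposition~\ref{prop:normal} and Lemma~\ref{lem:model} then show
that there are four directions, $(\pm dc_1,\pm dA/2\pi)$. Since
$\partial_2A>0$, the chart and its three reflections are compatible with one
direction each. We give $M(E,S)$ the direction $(dc_1,dA/2\pi)$ and the mark
$m_0$. The charts $(\id,E_j)$ form an atlas for it.

\begin{lemma}\label{lem:atlas}
Every marked directed system has an atlas, and the numbering of the singular
points is the same for all atlases. Suppose that an atlas has $E_0\in\cG$. Then
a chart is compatible exactly when its base map lies in $\cG$, and the marked
directed system is isomorphic, over the identity, to $M(E,S)$ for some $S$.
\end{lemma}

\begin{proof}
Take a compatible chart at $m_0$, with base coordinates in which $E_0\in\cG$,
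and apply Proposition~\ref{prop:normal}. The given direction must be
$(dc_1,dA/2\pi)$, so compatibility means that the base map lies in $\cG$. The
proposition thus produces compatible charts. It does not reflect a chart that is
already compatible, because $G_X,G_Y,G_XG_Y\notin\cG$. By
Lemma~\ref{lem:model}(1), its numbering is the one required of any atlas.
\end{proof}

\subsection{The invariants}

Fix an atlas. By Lemma~\ref{lem:atlas} there is a smooth germ $S$ with
\begin{equation}\label{eq:S}
  S(0)=0,\qquad
  dS=2\pi\alpha_2-\sum_{j\in\Z_k}E_j^*\kappa\pmod{2\pi\Z\alpha_1}.
\end{equation}
These conditions do not involve the coordinates on the base, and they determine
$S$ modulo $2\pi\Z\,(\pr_1\circ E_0)$.

Let $\sfR$ be the space of real formal power series in $X,Y$ with zero constant
term, and let $\sfR_{2\pi X}=\sfR/2\pi\Z X$. Let $\sfR_+\subset\sfR$ consist of
the series with positive $Y$-coefficient. Write
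$(\mathsf{a}\cdot\sfg)(X,Y)=\mathsf{a}(X,\sfg(X,Y))$; this product makes $\sfR_+$
a group with identity $Y$.

\begin{definition}
The \emph{action Taylor series} and the \emph{transition Taylor series} are
\[
  \sfs_j=\Taylor_0[S\circ E_j^{-1}]\in\sfR_{2\pi X},\qquad
  \sfg_{j,\ell}=\Taylor_0[\pr_2\circ E_\ell\circ E_j^{-1}]\in\sfR_+ .
\]
\end{definition}

By their definition they satisfy
\begin{equation}\label{eq:relations}
  \sfs_j=\sfs_\ell\cdot\sfg_{j,\ell},\qquad \sfg_{j,j}=Y,\qquad
  \sfg_{\ell,p}\cdot\sfg_{j,\ell}=\sfg_{j,p}\qquad(j,\ell,p\in\Z_k).
\end{equation}

\subsection{Moduli spaces and the main theorem}

Let $\mathcal{M}_k$ be the set of marked directed systems modulo isomorphisms
of germs along $\cF$ which preserve the direction and the mark. Let
$\mathcal{I}_k\subset\sfR_{2\pi X}^k\times\sfR_+^{k^2}$ be the set of solutions
of \eqref{eq:relations}. A solution is determined by the $k$ series
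$\sfs_0,\sfg_{0,1},\dots,\sfg_{0,k-1}$, which can be prescribed freely. The same
is true of $\sfs_0,\sfg_{0,1},\sfg_{1,2},\dots,\sfg_{k-2,k-1}$.

\begin{theorem}[Pelayo--Tang \cite{PT}]\label{thm:main}
For every $k\geq1$, the series $((\sfs_j),(\sfg_{j,\ell}))$ define a bijection
$\Phi\colon\mathcal{M}_k\to\mathcal{I}_k$.
\end{theorem}

\subsection{Independence of the atlas}

\begin{lemma}\label{lem:K}
If $G=(c_1,g)$ and $G'=(c_1,g')$ lie in $\cG$ and $g'-g$ is flat, then
$K\circ G'-K\circ G$ extends to a flat function.
\end{lemma}

\begin{proof}
The maps $G_t=(1-t)G+tG'$ have the same invertible differential at $0$, so
$|G_t(c)|\geq C|c|$ near $0$ for some $C>0$. Since $\partial_2K=-\ln|c|$,
\[
  K\circ G'-K\circ G=-\int_0^1(g'-g)\ln|G_t|\,dt ,
\]
and the integrand is flat along $c=0$ by Lemma~\ref{lem:flat}.
\end{proof}

\begin{lemma}\label{lem:well}
The map $\Phi$ is well defined.
\end{lemma}

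\begin{proof}
Let $(\psi_j,E_j)$ and $(\psi_j',E_j')$ be two atlases of one marked directed
system. By Lemma~\ref{lem:atlas} we may assume that all their base maps lie in
$\cG$. Since $\psi_j'\circ\psi_j^{-1}$ lifts $E_j'\circ E_j^{-1}$,
Lemma~\ref{lem:lift} shows that $E_j'-E_j$ is flat. By \eqref{eq:S} and
Lemma~\ref{lem:K}, $S'-S$ is flat modulo $2\pi\Z c_1$. So both atlases give the
same series. An isomorphism preserving the direction and the mark carries an
atlas to an atlas without changing $S\circ E_j^{-1}$ or $E_\ell\circ E_j^{-1}$.
\end{proof}

\subsection{Forgetting the direction and the mark}

\begin{corollary}[\cite{PT}]
The isomorphism classes of germs along $\cF$ of systems in $\IS_k$ correspond
bijectively to $\mathcal{I}_k/(\Z_2\times D_k)$. The action is generated by the
three maps which replace $(\sfs_j,\sfg_{j,\ell})$ by
\begin{gather*}
  \bigl(\sfs_j(-X,Y)+k\pi X,\ \sfg_{j,\ell}(-X,Y)\bigr),\\
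  \bigl(-\sfs_{-j}(X,-Y),\ -\sfg_{-j,-\ell}(X,-Y)\bigr),\qquad
  \bigl(\sfs_{j+1},\ \sfg_{j+1,\ell+1}\bigr).
\end{gather*}
\end{corollary}

\begin{proof}
Reversing $\alpha_1$, reversing $\alpha_2$, and moving the mark to $m_1$ replace
$E_j$ by $G_X\circ E_j$, by $G_Y\circ E_{-j}$, and by $E_{j+1}$, respectively.
These operations generate a transitive action of $\Z_2\times D_k$ on the $4k$
choices of direction and mark. The formulas follow from \eqref{eq:S}, because
$G_X^*\kappa=\kappa+\pi\,dc_1$ and $G_Y^*\kappa=-\kappa$. Now apply
Theorem~\ref{thm:main}.
\end{proof}

\section{Proof of uniqueness}\label{sec:unique}

Here we show that two systems with the same series have a common normal form.

\begin{lemma}\label{lem:inj}
The map $\Phi$ is injective.
\end{lemma}

\begin{proof}
Take two marked directed systems with the same invariants, and atlases with
$E_0=E_0'=\id$. Then each $E_j'-E_j$ is flat, and we can choose $S'$ so that
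$S'-S$ is flat. By \eqref{eq:A} and Lemma~\ref{lem:K}, $A'=A+R$ with $R$ flat.

For $0\le t\le1$ the function
\[
  \partial_2(A+tR)=\partial_2S+t\,\partial_2R-\sum_j(\partial_2g_j)\ln|E_j|
\]
is tempered in the sense of the appendix, and it exceeds $1$ near $0$. By
Lemma~\ref{lem:flat} the vector field
\[
  v_t=-\frac{R}{\partial_2(A+tR)}\,\partial_2
\]
is smooth and flat. Its flow $G_t$ is defined near $0$ for $0\le t\le1$ and lies
in $\cG$, and $G_t-\id=\int_0^tv_s\circ G_s\,ds$ is flat. Away from $0$,
\[
  \frac{d}{dt}\bigl[(A+tR)\circ G_t\bigr]=\bigl(R+v_t(A+tR)\bigr)\circ G_t=0 .
\]
So $G=G_1$ satisfies $A'\circ G=A$.

Replace $F'$ by $G^{-1}\circ F'$. The second system now has the direction
$(dc_1,dA/2\pi)$ and an atlas with base maps $E_j'\circ G$. The germ
$E_j\circ(E_j'\circ G)^{-1}\in\cG$ differs from the identity by a flat map, so
it has a lift by Lemma~\ref{lem:lift}. Composing the charts with these lifts
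gives an atlas with base maps $E_j$. The two systems now have the same direction
and the same base maps, hence the same $S$ by \eqref{eq:S}. By
Lemma~\ref{lem:atlas}, both are isomorphic to the marked directed system
$M(E,S)$.
\end{proof}

\section{Proof of existence}

The models have already been built, so it remains to choose their data.

\begin{lemma}\label{lem:surj}
The map $\Phi$ is surjective.
\end{lemma}

\begin{proof}
Fix an element of $\mathcal{I}_k$. By Borel's lemma, every formal power series
is the Taylor series of a smooth function. So there are $S$ with Taylor series
$\sfs_0$ and $E_j\in\cG$ with Taylor series $(X,\sfg_{0,j})$, where we take
$E_0=\id$. By \eqref{eq:A} and \eqref{eq:S}, the invariants of $M(E,S)$ in the
atlas $(\id,E_j)$ include the given $\sfs_0$ and $\sfg_{0,j}$. These determine
the others by \eqref{eq:relations}.
\end{proof}

\section{Proof of the main theorem}

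The map $\Phi$ is well defined by Lemma~\ref{lem:well}, injective by
Lemma~\ref{lem:inj}, and surjective by Lemma~\ref{lem:surj}. This proves
Theorem~\ref{thm:main}.\qed

\appendix

\section{A lemma on flat functions}

Consider functions of $(x,y)\in\C\times\R^n$ near $x=0$; all bounds are locally
uniform in $y$. In the text, $x$ is $c$ or $z$, and $y$ collects the other
variables, including $t$. A smooth function is \emph{flat along $x=0$} if it
vanishes there with all its derivatives. A function which is smooth for
$x\neq0$ is \emph{tempered} if each of its derivatives, of any order $\geq0$, is
$O(|x|^{-N})$ for some $N$. Smooth functions are tempered, and so are sums and
products of tempered functions. If $h$ is tempered and $|h|\geq C|x|$ with
$C>0$, then $1/h$ and $\ln|h|$ are tempered by the chain rule.

\begin{lemma}\label{lem:flat}
If $f$ is flat along $x=0$ and $h$ is tempered, then $fh$, extended by zero, is
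smooth and flat along $x=0$.
\end{lemma}

\begin{proof}
By Taylor's formula, each derivative of $f$ is $O(|x|^N)$ for every $N$. By
Leibniz's rule, the same holds for each derivative of $fh$ on $x\neq0$. A
function which is $O(|x|^2)$, extended by zero, is differentiable along $x=0$
with zero differential. Apply this to $fh$ and to all its derivatives.
\end{proof}

\end{document}
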